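\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{te}{Theorem}[section]
\newtheorem{lem}[te]{Lemma}
\theoremstyle{remark}
\newtheorem{re}[te]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\n{{\bf n}}
\def\e{{\bf e}}
\def\Mc{{\mathcal M}}
\def\Pc{{\mathcal P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Maximal $\Lambda(p)$-subsets: a short proof]{A short proof of the existence of maximal $\Lambda(p)$-subsets of manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the selection theorem used by Demeter, Jung and Ryou to construct maximal $\Lambda(p)$-subsets of manifolds, including its endpoint and its tail bound. One maximization over $\Z^N$ takes the place of chaining and of greedy iteration. The argument also proves their conjectured $l^p$ analog.
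\end{abstract}

\maketitle

\section{Description of the problem and of the method}

Let $p>2$ and $R\gg1$, and consider a manifold in $\R^d$,
$$\Mc=\{(\eta,\Pi(\eta)):\;\eta\in[0,1]^m\},$$
with $\Pi$ smooth, or just Lipschitz. How large can a set $\Pc_R\subset\Mc$ be, if
\begin{equation}\label{goal}
\frac1{R^d}\int_{[0,R]^d}\Big|\sum_{\xi\in\Pc_R}a_\xi e(\xi\cdot x)\Big|^pdx\lesssim\|a_\xi\|_{l^2}^p
\end{equation}
is to hold for all complex coefficients? Here $e(z)=e^{2\pi iz}$.

When all coefficients equal $1$, the sum has modulus $\sim|\Pc_R|$ on a small cube at the origin. Hence $|\Pc_R|\lesssim R^{2d/p}$. Demeter, Jung and Ryou showed that this bound is attained whenever the extension operator
$$Ef(x)=\int_{[0,1]^m}f(\eta)e((\eta,\Pi(\eta))\cdot x)d\eta$$
maps $L^2$ to $L^p$.

\begin{te}[{\cite[Proposition 2.4]{DJR}}]\label{manifold}
Suppose that $q>2$ and
\begin{equation}\label{ext}
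\|Ef\|_{L^q(\R^d)}\lesssim\|f\|_{L^2([0,1]^m)}
\end{equation}
for continuous $f$. Then for $q\le p<\infty$ and $R\gg1$ there is $\Pc_R\subset\Mc$ with $|\Pc_R|\sim R^{2d/p}$ that satisfies \eqref{goal}.
\end{te}

The difficulty lies in a general selection theorem. For a system $\Phi=\{\varphi_1,\ldots,\varphi_N\}$ of complex-valued functions on a probability space, write
$$K_p(\Phi)=\sup\Big\{\Big\|\sum_na_n\varphi_n\Big\|_p:\;a_n\in\C,\;\sum_n|a_n|^2\le1\Big\}.$$
(For real-valued systems and $p\ge2$, real coefficients give the same number.) A \emph{random subsystem of density $\delta$}, denoted by $\Psi(\omega)$, retains each $\varphi_n$ independently with probability $\delta$. The next statement contains Theorems 2.1, 5.1 and 5.2 of \cite{DJR}.

\begin{te}\label{main}
Let $\Phi$ be an orthonormal system of $N$ functions with $\|\varphi_n\|_\infty\le H$, and let $2\le q\le p<\infty$. If $p>q$, put $\kappa=1-\frac qp$. If $p=q$, suppose that $K_q(\Phi)^2\ge N^\kappa$ for some $\kappa>0$.

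\noindent(a) There is $\Psi\subset\Phi$ with $K_p(\Psi)\lesssim1$ and $|\Psi|\sim K_q(\Phi)^{-2q/p}N^{q/p}$.

\noindent(b) The random subsystem of density $\delta=K_q(\Phi)^{-2q/p}N^{q/p-1}$ satisfies
$$\P(K_p(\Psi(\omega))\ge u)\lesssim e^{-cu^2},\qquad u>0.$$
The implicit constants depend only on $p,H,\kappa$, and $c>0$ only on $p,H$.
\end{te}

For $q=2$, part (a) is Bourgain's $\Lambda(p)$ theorem \cite{Bo}, and for $p>q$ it is Theorem 4 in \cite{Bo2}. Talagrand \cite{Tal} found a second approach, based on majorizing measures and the smoothness of $L^p$. The proof of Theorem \ref{main} in \cite{DJR} quotes his main estimate from \cite[Section 19.3]{Tal2}, where it is obtained by generic chaining.

The simplest earlier argument that we know is the greedy proof of Burstein, Iosevich and Krause \cite{BIK}, whose theorem is the case $q=2$. They approximate a test function $g$ by a descent algorithm, which runs through a finite range of accuracies and carries its state from each one to the next. They then take a union bound over all update histories and all accuracies. Finally, they derive two distributional inequalities and integrate them over three ranges.

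Our proof has no algorithm. We attach to $g$ a vector $\sigma\in\Z^N$ that maximizes
$$\operatorname{Re}\Big\langle\sum_n\sigma_n\varphi_n,g\Big\rangle-\Big\|\sum_n\sigma_n\varphi_n\Big\|_{2p}^2-\sum_n|\sigma_n|.$$
Comparing $\sigma$ with its neighbors shows that it determines each $\operatorname{Re}\ip{\varphi_n}g$ up to a bounded error. Comparing $(\sigma,g)$ with $(2\sigma,2g)$ bounds its size by a term of a telescoping series. These two comparisons replace the descent, the duality map that drives it, and the records of its updates. The union bound is then over $\Z^N$ alone, with no scale parameter and no cutoff. One truncation of $g$ replaces the distributional inequalities, and this covers all $q\le p$ at once.

Several ingredients are borrowed. The intermediate inequality \eqref{sampling} is essentially Talagrand's, and in nearly this form it is Lemma 2.1 in \cite{BIK}. Using it twice, in a space $L^r$ with $r>p$, is also Talagrand's idea. Trapping a set between two level sets and summing dyadically is done as in \cite{BIK}. Telescoping the values of a penalized optimization problem is the principle behind van Handel's interpolation method \cite{vH}. Penalized integer approximations also appear in the recent preprint \cite{Samp} on sampling discretization. No result from these papers is used in our proofs.

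Section \ref{s2} reduces Theorems \ref{manifold} and \ref{main} to one probabilistic estimate, which is proved from scratch in Section \ref{s3}. Section \ref{s4} is not needed for these theorems. It applies the same two lemmas to Conjecture 4.2 in \cite{DJR}.

\section{A general estimate, and the answer on manifolds}\label{s2}

Both theorems follow from this estimate, which involves only one exponent.

\begin{te}\label{prob}
Let $2\le p<\infty$, $0<\delta<1$ and $t>0$. Let $\Phi$ consist of $N$ pairwise orthogonal functions with $\|\varphi_n\|_\infty\le1$. With probability at least $1-4Ne^{-t}$, the random subsystem of density $\delta$ satisfies
$$K_p(\Psi(\omega))^2\lesssim_p1+\delta K_p(\Phi)^2+\frac t{\log(1/\delta)}.$$
\end{te}

\begin{proof}[Proof of Theorem \ref{main}]
We have $1\le K_q(\Phi)\le K_\infty(\Phi)\le H\sqrt N$. Together with $\|f\|_p\le\|f\|_q^{q/p}\|f\|_\infty^{1-q/p}$, this gives
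$$H^{-2}N^{-1}\le\delta\le N^{-\kappa},\qquad\delta K_p(\Phi)^2\le H^2.$$
If $N\le2e^{1/\kappa}$, all subsystems have $K_p\lesssim1$ and both claims are trivial. Otherwise $\log(1/\delta)\ge\kappa\log N\ge1$. Theorem \ref{prob}, applied to $\Phi/H$ with $t=\log(4N)+y$, gives
$$\P\big(K_p(\Psi(\omega))^2>C_{p,H}(1+\kappa^{-1}+y)\big)\le e^{-y},\qquad y\ge0.$$
This proves (b). If $\delta N\le8$, a single function works in (a). If $\delta N>8$, Chebyshev's inequality shows that $\delta N/2\le|\Psi(\omega)|\le3\delta N/2$ with probability at least $1/2$. Taking $y=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{manifold}]
This deduction follows \cite{DJR}, with the standard discretization of \eqref{ext} done by Taylor expansion. Write $\xi(\eta)=(\eta,\Pi(\eta))$, and let $\xi_\n=\xi(\n/R)$ for $\n\in\Z^m\cap[0,R-1]^m$. The $N\sim R^m$ functions $e(R\xi_\n\cdot x)$ form an orthonormal system $\Phi_R$ on $[0,1]^d$, since the first $m$ coordinates of $R\xi_\n$ are $\n$. We claim that
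\begin{equation}\label{Kq}
K_q(\Phi_R)\sim R^{\frac m2-\frac dq}.
\end{equation}
The lower bound comes from constant coefficients and $|x|\ll1/R$.

For the upper bound, let $Q_\n=R^{-1}(\n+[0,1)^m)$. On $Q_\n$ define $f=R^ma_\n$ and $v(\eta)=R(\xi_\n-\xi(\eta))$, and let both vanish off these cubes. Then $|v|\le C$ and $\|f\|_2=R^{m/2}\|a_\n\|_{l^2}$. Expand the last factor in $e(\xi_\n\cdot x)=e(\xi(\eta)\cdot x)e(v(\eta)\cdot x/R)$ and average over $\eta\in Q_\n$. Summing over multi-indices $\alpha$, we get
$$\sum_\n a_\n e(\xi_\n\cdot x)=\sum_\alpha\frac{(2\pi i)^{|\alpha|}}{\alpha!}\Big(\frac xR\Big)^\alpha E(v^\alpha f)(x).$$
By density, \eqref{ext} holds on all of $L^2$. So the norm of this sum in $L^q([0,R]^d)$ is $\lesssim e^{2\pi Cd}\|f\|_2$. Rescaling gives \eqref{Kq}.

Since $K_q\ge1$, we must have $\frac m2\ge\frac dq$. If equality holds and $p=q$, we keep all the points $\xi_\n$. In every other case Theorem \ref{main} applies for large $R$, with $\kappa=\frac12-\frac d{mq}$ when $p=q$. It selects
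$$\sim R^{-(m-\frac{2d}q)\frac qp}R^{\frac{mq}p}=R^{\frac{2d}p}$$
of the points, and the bound $K_p\lesssim1$ is \eqref{goal}.
\end{proof}

We recall from \cite{DJR} why the range of $p$ is optimal in the main examples. Suppose $\Mc$ is covered by $O(R^\beta)$ boxes of volume $\sim R^{-\gamma}$, all of whose sides are $\gtrsim1/R$. By modulating the coefficients we may center the cube in \eqref{goal} at the origin. If a box contains $J$ points of $\Pc_R$, the sum of their exponentials has modulus $\sim J$ on a small dilate of the polar box. Thus $J^pR^{\gamma-d}\lesssim J^{p/2}$. Summing over the boxes gives $|\Pc_R|\lesssim R^{\beta+2(d-\gamma)/p}$, so maximal sets require $p\ge2\gamma/\beta$.
\smallskip

\textbf{Example 1:} For the moment curve $(\eta,\eta^2,\ldots,\eta^d)$, \eqref{ext} holds with $q=d(d+1)$ by \cite{Dru}. Boxes with sides $\sim R^{-1/d},R^{-2/d},\ldots,R^{-1}$ give $\beta=\frac1d$ and $\gamma=\frac{d+1}2$. Hence maximal sets exist exactly when $p\ge d(d+1)$.
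\smallskip

\textbf{Example 2:} For a smooth hypersurface with nonzero Gaussian curvature, \eqref{ext} holds with $q=\frac{2(d+1)}{d-1}$, see \cite{Gre}. Caps of diameter $R^{-1/2}$ give $\beta=\frac{d-1}2$ and $\gamma=\frac{d+1}2$. For the cone $\Pi(\eta)=|\eta|$ with $d\ge3$, \eqref{ext} holds with $q=\frac{2d}{d-2}$ by \cite{Str}. Sectors of angular width $R^{-1/2}$ give $\beta=\frac{d-2}2$ and $\gamma=\frac d2$. In both cases the exact range is $p\ge q$.

\section{Proof of the probabilistic estimate}\label{s3}

Let $\Phi$ be as in Theorem \ref{prob} and put $r=2p$. Implicit constants in this section depend only on $p$. We write $\ip fg=\int f\bar g$, and $S\subset\{1,\ldots,N\}$ for the set of indices retained in $\Psi(\omega)$.

The only geometric input is the classical inequality (see \cite{BCL})
\begin{equation}\label{smooth}
\|f+h\|_r^2+\|f-h\|_r^2-2\|f\|_r^2\le2(r-1)\|h\|_r^2.
\end{equation}
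To check it, let $G(y)=\|f+yh\|_r^r$ for $y\in\R$. If $G$ has a zero, then $f$ is a real multiple of $h$ and \eqref{smooth} is clear. Otherwise, H\"older's inequality gives
$$G''\le r(r-1)\int|f+yh|^{r-2}|h|^2\le r(r-1)G^{1-2/r}\|h\|_r^2,$$
so $(G^{2/r})''\le\frac2rG^{2/r-1}G''\le2(r-1)\|h\|_r^2$, which implies \eqref{smooth}.
\smallskip

For $\sigma\in\Z^N$ define
$$|\sigma|=\sum_n|\sigma_n|,\qquad f_\sigma=\sum_n\sigma_n\varphi_n,\qquad F(\sigma)=\|f_\sigma\|_r^2+|\sigma|.$$
With $\e_n$ denoting the coordinate vectors, consider the intervals
$$I_n(\sigma)=\big[F(\sigma)-F(\sigma-\e_n),\;F(\sigma+\e_n)-F(\sigma)\big].$$
The length of $I_n(\sigma)$ is a second difference of $F$, so by \eqref{smooth} it is at most $2(r-1)+2=2r$. Let
$$A_\sigma=\{n:\;I_n(\sigma)\cap[-2r,2r]=\emptyset\}.$$
These sets depend only on $\Phi$ and $r$. Since $0\in I_n(0)$, the set $A_0$ is empty.

The first lemma approximates the set of large coefficients of any function by some $A_\sigma$. For $g\in L^{r'}$ we write $x_n(g)=\operatorname{Re}\ip{\varphi_n}g$.

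\begin{lem}\label{det}
One can assign a vector $\sigma(g)\in\Z^N$ to each $g\in L^{r'}$ so that
\begin{equation}\label{trap}
\{n:\;|x_n(g)|>4r\}\subset A_{\sigma(g)}\subset\{n:\;|x_n(g)|>2r\}
\end{equation}
and
\begin{equation}\label{size}
\sum_{j\in\Z}4^{-j}|\sigma(2^jg)|\le\|g\|_{r'}^2.
\end{equation}
\end{lem}

\begin{proof}
Define
$$W(g)=\max_{\sigma\in\Z^N}\big(\operatorname{Re}\ip{f_\sigma}g-F(\sigma)\big).$$
The quantity being maximized vanishes at $\sigma=0$. It is at most $\frac14\|g\|_{r'}^2-|\sigma|$, because $|\ip{f_\sigma}g|\le\|f_\sigma\|_r^2+\frac14\|g\|_{r'}^2$. So the maximum is attained, and $0\le W(g)\le\frac14\|g\|_{r'}^2$. Let $\sigma=\sigma(g)$ be any maximizer.

Neither $\sigma+\e_n$ nor $\sigma-\e_n$ gives a larger value. This says precisely that $x_n(g)\in I_n(\sigma)$. As this interval has length at most $2r$, \eqref{trap} follows.

Next, use $2\sigma$ as a competitor in the definition of $W(2g)$:
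$$W(2g)\ge4\operatorname{Re}\ip{f_\sigma}g-4\|f_\sigma\|_r^2-2|\sigma|=4W(g)+2|\sigma(g)|.$$
The numbers $w_j=4^{-j}W(2^jg)$ therefore satisfy $4^{-j}|\sigma(2^jg)|\le2(w_{j+1}-w_j)$. They all lie in $[0,\frac14\|g\|_{r'}^2]$, and summing over $j$ gives \eqref{size}.
\end{proof}

The second lemma is a union bound.

\begin{lem}\label{union}
With probability at least $1-4Ne^{-t}$,
\begin{equation}\label{good}
|S\cap A_\sigma|\le3\rho\delta|A_\sigma|+\frac{t|\sigma|}{\log\rho}\qquad\text{for all }\sigma\in\Z^N\text{ and }\rho>1.
\end{equation}
\end{lem}

\begin{proof}
We may assume $4Ne^{-t}\le1$. There is nothing to check for $\sigma=0$, so fix $\sigma\ne0$. For each integer $k\ge1$,
$$\P(|S\cap A_\sigma|\ge k)\le\binom{|A_\sigma|}k\delta^k\le b_k:=\Big(\frac{3\delta|A_\sigma|}k\Big)^k.$$
Let $k_0$ be the least $k$ with $b_k<e^{-t|\sigma|}$. If the inequality in \eqref{good} fails for some $\rho$, then $k=|S\cap A_\sigma|$ satisfies $b_k<\rho^{-k}<e^{-t|\sigma|}$, and so $k\ge k_0$. This has probability at most $b_{k_0}<e^{-t|\sigma|}$.

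A vector with $|\sigma|=l$ is a sum of $l$ vectors $\pm\e_n$, so there are at most $(2N)^l$ of them. The total probability of failure is at most $\sum_{l\ge1}(2Ne^{-t})^l\le4Ne^{-t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
Fix $S$ satisfying \eqref{good}. The rest is deterministic.
\smallskip

\noindent Step 1. Let $g\in L^{r'}$ and $\rho>1$. By \eqref{good} and \eqref{trap} for the function $2^jg$,
\begin{equation}\label{level}
|\{n\in S:\,2^j|x_n(g)|>4r\}|\le3\rho\delta\,|\{n:\,2^j|x_n(g)|>2r\}|+\frac{t|\sigma(2^jg)|}{\log\rho}.
\end{equation}
Multiply by $4^{-j}$ and sum over $j\in\Z$. We use \eqref{size} and the fact that $\sum_{j:\,2^jy>1}4^{-j}\sim y^2$ for $y\ge0$. Adding the resulting inequalities for $g$ and $ig$, we obtain
\begin{equation}\label{sampling}
\sum_{n\in S}|\ip{\varphi_n}g|^2\lesssim\rho\delta\sum_{n=1}^N|\ip{\varphi_n}g|^2+\frac t{\log\rho}\|g\|_{r'}^2.
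\end{equation}

\noindent Step 2. By duality, $K_p(\Psi(\omega))^2$ is the supremum of the left side of \eqref{sampling} over $\|g\|_{p'}\le1$, and similarly for $K_p(\Phi)^2$. Split such a function as $g=g_1+g_2$, where $g_1=g1_{\{|g|\le\delta^{-1/2}\}}$. Since $1<r'<p'\le2$, both parts have $L^{r'}$ and $L^{p'}$ norms at most $1$. Moreover,
\begin{equation}\label{split}
\|g_1\|_2^2\le\delta^{-\frac{2-p'}2}\le\delta^{-1/2},\qquad
\|g_2\|_{r'}^2\le\delta^{\frac{p'-r'}{r'}}\lesssim\frac1{\log(1/\delta)}.
\end{equation}
For $g_1$ we use \eqref{sampling} with $\rho=\delta^{-1/2}$, together with Bessel's inequality. For $g_2$ we take $\rho=2$. This gives
$$\sum_{n\in S}|\ip{\varphi_n}{g_1}|^2\lesssim1+\frac t{\log(1/\delta)},\qquad
\sum_{n\in S}|\ip{\varphi_n}{g_2}|^2\lesssim\delta K_p(\Phi)^2+\frac t{\log(1/\delta)}.$$
The theorem follows from the triangle inequality.
\end{proof}

\begin{re}
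In the setting of Theorem \ref{main}, with $N\ge2$, the choice $t=(A+3)\log N$ gives $K_p(\Psi(\omega))^2\lesssim1+A$ outside an event of probability $N^{-A}$, for each $A>0$. For independent selection, this extends the polynomial failure bounds of \cite{BIK} to all $q\le p$.
\end{re}

\section{The $l^p$ analog}\label{s4}

As in \cite{DJR}, let $K_p^*(\Phi)$ denote the best constant in
$$\Big\|\sum_na_n\varphi_n\Big\|_p\le K_p^*(\Phi)|\Phi|^{\frac12-\frac1p}\|a_n\|_{l^p}.$$
The following statement is Conjecture 4.2 in that paper.

\begin{te}\label{lp}
Let $\Phi$ be an orthonormal system of $N$ functions with $\|\varphi_n\|_\infty\le H$, and let $2\le q<p<\infty$. There is $\Psi\subset\Phi$ with $K_p^*(\Psi)\lesssim1$ and $|\Psi|\sim K_q^*(\Phi)^{-2q/p}N^{q/p}$. The constants depend only on $p,q,H$.
\end{te}

\begin{proof}
Put $\delta=K_q^*(\Phi)^{-2q/p}N^{q/p-1}$. Constant coefficients show that $K_q^*(\Phi)\ge1$, and $K_q^*(\Phi)\le K_q(\Phi)\le H\sqrt N$. Hence $H^{-2}N^{-1}\le\delta\le N^{q/p-1}$. Riesz--Thorin interpolation with the $l^\infty\to L^\infty$ bound $HN$ gives $\delta K_p^*(\Phi)^2\lesssim1$.

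As before, we may assume $\delta N>8$, and we divide the functions by $H$. Let $t=\log(12N)$, so that $t\lesssim\log(1/\delta)$. By Lemma \ref{union} and Chebyshev's inequality, some $S$ with $|S|\sim\delta N$ satisfies \eqref{good}. Let $\Psi=\{\varphi_n:\,n\in S\}$ and $s=p'<2$.

The left side of \eqref{level} is at most $|S|$. By \eqref{size}, we may therefore replace the last term there by $\min(|S|,4^jB)$, where $B=t\|g\|_{r'}^2/\log\rho$. Multiply by $2^{-js}$ and sum over $j$, noting that
$$\sum_{j\in\Z}2^{-js}\min(|S|,4^jB)\lesssim|S|^{1-s/2}B^{s/2}.$$
Doing this for $g$ and $ig$, we find
$$|S|^{\frac s2-1}\sum_{n\in S}|\ip{\varphi_n}g|^s\lesssim\rho\delta^{\frac s2}N^{\frac s2-1}\sum_{n=1}^N|\ip{\varphi_n}g|^s+B^{\frac s2}.$$
By duality, $K_p^*(\Psi)^s$ is the supremum of the left side over $\|g\|_{p'}\le1$. Split $g=g_1+g_2$ as in \eqref{split}.

For $g_1$, the inequalities of H\"older and Bessel bound the first term on the right by $\rho\delta^{s/2}\|g_1\|_2^s\le\rho\delta^{s/4}$, and we take $\rho=\delta^{-s/4}$. For $g_2$ we take $\rho=2$, and that term is $\lesssim(\delta K_p^*(\Phi)^2)^{s/2}\lesssim1$. In both cases $B\lesssim1$.
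\end{proof}

Theorem \ref{lp} makes Proposition 4.3 of \cite{DJR} unconditional. In particular, Question Q4 of that paper has a positive answer on the moment curve for all $p>\frac{d^2+d+2}2$.

\end{document}
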